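\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\epsilon}

\title{A short proof of the shape theorem\\ for the Brownian frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beckman, Dinan, Durrett, Huo and Junge showed that the activated set of the Brownian frog model grows like a ball with positive and finite speed, in every dimension and for every subcritical radius. We give a short proof of their theorem. Passage times are bounded above by a single relay of frogs that winds through a grid of disjoint balls, and below by a one-step recursion that removes the cluster of the starting frog. The argument is the same in all dimensions. It needs no multiscale construction, dominating branching process, large deviation estimate for the Wiener sausage, or concentration inequality for passage times.
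\end{abstract}

\section{Introduction}

In the \emph{Brownian frog model}, a frog sleeps on a lily pad of radius $r$ at each point of a unit intensity Poisson point process on $\R^d\setminus\B(0,r)$. One more frog is awake at the origin. Awake frogs follow independent Brownian motions, and when one of them touches a pad, all the frogs in that pad's cluster wake at once. Because clusters are crossed in no time, $r$ is taken below the critical radius $r_d$ of continuum percolation. Beckman, Dinan, Durrett, Huo and Junge \cite{BDDHJ} introduced the model and proved that the sites activated by time $t$ fill out a ball of radius $\gamma_r t$. This article gives a simpler proof of that result.

Shape theorems for the frog model on $\mathbb Z^d$ are due to Alves, Machado and Popov \cite{AMP} in discrete time and to Ram\'{\i}rez and Sidoravicius \cite{RS} in continuous time. Random initial configurations are treated in \cite{AMPR}. Passage times are subadditive, and the main difficulty is to bound their tails. In \cite{AMP} this is done by enlarging the awake population in about $d/2$ rounds. Much finer lattice results are now available, including the order of the time constant at low density \cite{FK} and the exact upper tail large deviations \cite{CKN}. In the continuum, Grimmett and Li \cite{GL} study a variant in which infected particles are eventually removed. Hartarsky and Lichev \cite{HL} adapt the linear upper bound on growth from \cite{BDDHJ} to a model in which all particles move.

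The proof in \cite{BDDHJ} has three substantial parts. The tail bound comes from an iteration over shrinking cubes, which relies on large deviations for the Wiener sausage and treats $d=1$, $d=2$ and $d\ge3$ separately. Superlinear growth is excluded by coupling with a branching process whose environment is refilled at every branching. Finally, a concentration estimate for nearly independent passage times makes the convergence uniform in the direction. We replace these parts by a relay at a single scale, a linear recursion, and an average over line segments.

Besides elementary properties of Brownian motion and Poisson processes, we use the ergodic theorems of Kingman and Wiener and the exponential decay of subcritical cluster sizes. No earlier result about frogs is used. We prove the shape theorem in full, but do not revisit the auxiliary rates of convergence in \cite{BDDHJ} or its second theorem, on local convergence to a Poisson process.

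\subsection*{Formal description and theorem statement}

Write $\B(x,a)$ for the closed Euclidean ball, $|A|$ for volume and $\#A$ for cardinality. Let $\cP$ be the Poisson process of sleeping frogs. We name each frog by its starting point. Each $x\in\cP\cup\{0\}$ carries an independent Brownian motion $(B^x_s)_{s\ge0}$ started at $x$, which it follows from the moment it wakes.

Two frogs are \emph{linked} if they start within distance $\rho$ of each other, and \emph{clusters} are the components of the resulting graph. The introduction of \cite{BDDHJ} links overlapping pads, so that $\rho=2r$, while its formal definitions use $\rho=r$. Our proof covers both conventions. Fix either one, and let $r_d$ be the critical value of $r$ for percolation of this graph, with $r_1=\infty$. Set
\[
\tau(x,y)=\inf\{s\ge0\colon \|B^x_s-y\|\le r\},
\qquad
t(x,y)=\begin{cases}0,&\|x-y\|\le\rho,\\ \tau(x,y),&\|x-y\|>\rho.\end{cases}
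\]
A \emph{chain} is a finite sequence of frogs $x_0,\dots,x_j$ with $j\ge0$, and its \emph{duration} is $\sum_{i=1}^j t(x_{i-1},x_i)$. For $x,y\in\cP$, the passage time $T(x,y)$ is the infimum of the durations of chains in $\cP$ from $x$ to $y$. Concatenating chains shows that $T$ satisfies the triangle inequality. The frog at the origin has no pad, so the waking time of $z\in\cP$ and the set of activated sites are
\[
S(z)=\inf_{y\in\cP}\{\tau(0,y)+T(y,z)\},
\qquad
\xi_t=\{0\}\cup\{z\in\cP\colon S(z)\le t\}.
\]

\begin{theorem}[\cite{BDDHJ}]\label{thm:main}
Let $d\ge1$ and $0<r<r_d$. There is a constant $\gamma_r\in(0,\infty)$ with the following property. For every $\ep>0$, almost surely, all large enough $t$ satisfy
\[
\B(0,\gamma_r(1-\ep)t)\cap\cP\subseteq\xi_t\subseteq\B(0,\gamma_r(1+\ep)t).
\]
\end{theorem}

From now on we take $\cP$ to be a Poisson process on \emph{all} of $\R^d$. This suffices, because the original model is recovered by conditioning on $\{\cP\cap\B(0,r)=\varnothing\}$, an event of positive probability.

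The frogs of $\cP$, together with their paths, form a marked Poisson process. We will use the Mecke formula \cite[Theorem 4.4]{LP}: for measurable $f\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\substack{x_1,\dots,x_k\in\cP\\ \text{distinct}}}f(x_1,\dots,x_k,\cP)
=\int\E f\bigl(x_1,\dots,x_k,\cP\cup\{x_1,\dots,x_k\}\bigr)\,dx_1\cdots dx_k,
\end{equation}
where each added frog gets an independent Brownian path. The same formula holds for a Poisson process on a subset of $\R^d$. The letters $c$ and $C$ denote positive constants that depend only on $d$, $r$ and $\rho$ and may change from line to line.

\subsection*{Outline of Theorem \ref{thm:main}}

We deduce the theorem from three propositions. The first gives a time constant, uniformly in the direction.

\begin{proposition}\label{prop:speed}
There is a constant $\mu\in[0,\infty)$ such that, almost surely, $S$ is finite on $\cP$ and $S(z)/\|z\|\to\mu$ as $\|z\|\to\infty$ in $\cP$.
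\end{proposition}

As in \cite{AMP,RS,BDDHJ}, convergence along a ray comes from subadditivity. To pass from finitely many rays to all directions, we use the averaging that proves Morrey's inequality. This step is not new. That more than $d$ local moments suffice for a stationary shape theorem is due to Boivin \cite{Boivin}, with a version on $\R^d$ in \cite{Ziesche}, and the combination of Morrey's inequality with the ergodic theorem is familiar from stochastic homogenization (see for example \cite{AS}). We include the few lines that are needed.

The second proposition shows that $\mu>0$. It is the only place where $r<r_d$ is used.

\begin{proposition}\label{prop:upper}
If $r<r_d$, there is a constant $R_1\in(0,\infty)$ such that $\sup_{z\in\cP}\{\|z\|-R_1S(z)\}<\infty$ almost surely.
\end{proposition}

We give each chain a weight that rewards distance and penalizes duration. Cutting the chain at its last visit to the starting cluster gives a contracting recursion for the expected largest weight. Last-exit decompositions of this kind go back to Hammersley \cite{Ham}, and we condition on the cluster as in Duminil-Copin and Tassion \cite{DT}. Pairing the subcritical cluster bound with the positive time needed to leave a cluster is also the idea behind the branching process of \cite{BDDHJ}.

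The third proposition supplies the moments for the first. For $u\in\R^d$ let $u^*$ be the nearest point of $\cP$, with ties broken lexicographically, and put
\[
T^*(u,v)=T(u^*,v^*),\qquad H(u)=\max_{v,w\in\B(u,1)}T^*(v,w).
\]
Then $T^*$ satisfies the triangle inequality on $\R^d$, and $H$ is a stationary random field.

\begin{proposition}\label{prop:moments}
$\E H(0)^p<\infty$ for every $p>0$.
\end{proposition}

The point is that any polynomial bound on time will do, so the frogs may work one after another. We pass a baton through every ball of a large grid, and in each ball the frogs that are woken also get a fresh chance to hit the target. Moving activity from box to box, and using unexplored regions to gain independence, are familiar devices; see \cite{FK,CKN}. Here one tour of the grid replaces the whole induction.

\subsection*{Organization of paper}

In Section \ref{sec:shape} we derive Proposition \ref{prop:speed} from Proposition \ref{prop:moments}, and then prove Theorem \ref{thm:main}. Sections \ref{sec:ball} and \ref{sec:relay}, which can be read independently, prove Propositions \ref{prop:upper} and \ref{prop:moments}. The appendix verifies a standard fact about removing a cluster from a Poisson process.

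\section{Existence of a limiting speed and shape}\label{sec:shape}

We first record the two ergodic theorems.

\begin{theorem}[Kingman \cite{Kingman}]\label{thm:kingman}
Let $\vartheta$ be an ergodic measure-preserving map, and let $Y(m,n)$, $0\le m<n$, be nonnegative random variables with $\E Y(0,1)<\infty$. Suppose that $Y(0,n)\le Y(0,m)+Y(m,n)$ for $0<m<n$ and that $Y(m+1,n+1)=Y(m,n)\circ\vartheta$. Then $Y(0,n)/n\to\inf_k\E Y(0,k)/k$ almost surely.
\end{theorem}

\begin{theorem}[Wiener \cite{Wiener}]\label{thm:wiener}
If $F\ge0$ is a measurable stationary field on $\R^d$ with $\E F(0)<\infty$, then $n^{-d}\int_{\B(0,n)}F$ converges almost surely to a finite limit.
\end{theorem}

The next lemma is deterministic.

\begin{lemma}\label{lem:morrey}
Let $U$ be a closed ball whose diameter is a positive integer $R$. For all $x,y\in U$,
\[
T^*(x,y)\le C\sqrt R\,\Bigl(\int_U H^{2d}\Bigr)^{1/(2d)}.
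\]
\end{lemma}

\begin{proof}
For $z\in U$, cut the segment from $x$ to $z$ into $R$ equal pieces. Each piece has length at most $1$, so the passage time between its ends is at most $H(w)$ for every $w$ on the piece. Hence
\[
T^*(x,z)\le R\int_0^1H(x+s(z-x))\,ds.
\]
Now choose $z$ uniformly in $U$. Then $x+s(z-x)$ is uniform in a ball of diameter $sR$ contained in $U$. By Jensen's inequality, the average of $H$ over that ball is at most $C(sR)^{-1/2}I$, where $I=(\int_UH^{2d})^{1/(2d)}$. Integrating in $s$ shows that the average of $T^*(x,z)$ is at most $C\sqrt R\,I$. The same holds for $T^*(z,y)$, and $T^*(x,y)\le T^*(x,z)+T^*(z,y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:speed}]
Fix a unit vector $v$. Translation of the frogs by $v$ is ergodic, since it shifts the i.i.d.\ contents of the slabs $\{x\colon k\le x\cdot v<k+1\}$. Also $\E T^*(0,v)\le\E H(0)<\infty$ by Proposition \ref{prop:moments}. Theorem \ref{thm:kingman} with $Y(m,n)=T^*(mv,nv)$ gives
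\begin{equation}\label{eq:ray}
T^*(0,nv)/n\to\mu\in[0,\infty)\qquad\text{almost surely.}
\end{equation}
The constant $\mu$ does not depend on $v$, because the law of the frogs is invariant under orthogonal maps. By Theorem \ref{thm:wiener} and Proposition \ref{prop:moments}, there is an almost surely finite $K$ such that $\int_{\B(0,2n)}H^{2d}\le K^{2d}n^d$ for all $n\ge1$. In particular $T^*$ is finite everywhere, by Lemma \ref{lem:morrey}.

Let $\delta\in(0,1)$ and take a finite $\delta$-net of the unit sphere. Given $x\neq0$, put $n=\lceil\|x\|\rceil$ and choose $v$ in the net with $\|x-nv\|\le\delta n+1$. The ball of diameter $\lceil\delta n\rceil+1$ centered at the midpoint of $x$ and $nv$ contains both points and lies in $\B(0,2n)$. So for large $n$ the triangle inequality and Lemma \ref{lem:morrey} give
\[
|T^*(0,x)-T^*(0,nv)|\le C\sqrt{\delta n}\cdot K\sqrt n=CK\sqrt\delta\,n.
\]
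Applying \eqref{eq:ray} to each vector of the net, and letting $\delta\to0$ along a sequence, we obtain
\begin{equation}\label{eq:uniform}
T^*(0,x)/\|x\|\to\mu\quad\text{as }\|x\|\to\infty,\qquad\text{almost surely.}
\end{equation}

It remains to check that $S(z)-T^*(0,z)$ is almost surely bounded on $\cP$. The $r$-neighborhood of the path $B^0$ has infinite volume and is independent of $\cP$, so $\tau(0,y_0)<\infty$ for some $y_0\in\cP$. Then
\[
S(z)\le\tau(0,y_0)+T^*(y_0,0)+T^*(0,z).
\]
In the other direction, $T(y,z)\ge T^*(0,z)-T^*(0,y)$ for $y\in\cP$, so
\[
S(z)\ge T^*(0,z)-\sup_{y\in\cP}\{T^*(0,y)-\tau(0,y)\}.
\]
The supremum is finite: $T^*(0,y)=O(\|y\|)$ by \eqref{eq:uniform}, whereas $\tau(0,y)/\|y\|\to\infty$ because $\max_{s\le t}\|B^0_s\|=o(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:speed} and \ref{prop:upper} give $1/R_1\le\mu<\infty$. Set $\gamma_r=1/\mu$ and let $0<\ep<1$. By Proposition \ref{prop:speed}, almost surely all but finitely many $z\in\cP$ satisfy
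\[
\gamma_r(1-\ep)S(z)\le\|z\|\le\gamma_r(1+\ep)S(z).
\]
For these $z$, the bound $\|z\|\le\gamma_r(1-\ep)t$ implies $S(z)\le t$, which in turn implies $\|z\|\le\gamma_r(1+\ep)t$. The finitely many other points lie in both $\xi_t$ and $\B(0,\gamma_rt)$ once $t$ is large.
\end{proof}

\section{Containment in a ball}\label{sec:ball}

Informally, a chain travels through a cluster for free, but the distance gained has an exponential moment. To leave the cluster it must use a Brownian path, and a heavy penalty on time makes that step as costly as we like. After its last exit the chain sees only part of a Poisson process, so it can do no better than a chain starting afresh.

Throughout this section we link the frog at the origin to its neighbors like any other frog, which can only speed up the process. Let $\Gamma$ be the cluster of $0$ in $\cP\cup\{0\}$. We need one result from continuum percolation.

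\begin{theorem}[{Penrose \cite[Lemma 10.2]{Penrose}}]\label{thm:penrose}
If $r<r_d$, then $\P[\#\Gamma>k]\le e^{-ck}$ for all large $k$.
\end{theorem}

For $d=1$ this is elementary, since $\#\Gamma-1$ is a sum of two geometric random variables.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Every $x\in\Gamma$ has $\|x\|\le\rho\,\#\Gamma$. By Theorem \ref{thm:penrose} we can therefore fix $\alpha>0$ such that
\[
\chi:=\E\sum_{x\in\Gamma}e^{\alpha\|x\|}<\infty.
\]
For $\theta>0$ let $w(x,y)=e^{\alpha\|y-x\|-\theta\tau(x,y)}$. If $\|y\|>r$, then before $B^0$ touches $\B(y,r)$ its component in the direction of $y$ must reach the level $\|y\|-r$. The Laplace transform of this one-dimensional hitting time gives
\[
\kappa:=\int_{\|y\|>r}\E\, w(0,y)\,dy\le\int_{\|y\|>r}e^{\alpha\|y\|-\sqrt{2\theta}\,(\|y\|-r)}\,dy.
\]
The right side tends to $0$ as $\theta\to\infty$. Fix $\theta$ so that $\chi\kappa\le1/2$.

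For a frog $x$ and a set of frogs $\eta$, define
\[
M_k(x,\eta)=\sup\,\exp\Bigl(\alpha\|x_j-x\|-\theta\sum_{i=1}^jt(x_{i-1},x_i)\Bigr),
\]
where the supremum is over chains $x=x_0,\dots,x_j$ in $\eta\cup\{x\}$ with $j\le k$. This is increasing in both $k$ and $\eta$. Put $m_k=\E M_k(0,\cP)$, so that $m_0=1$.

Take a chain from $0$ with at most $k+1$ steps, and let $x$ be its last frog in $\Gamma$. Either the chain ends at $x$, or it steps to some $y\in\cP\setminus\Gamma$. In the second case $t(x,y)=\tau(x,y)$, and at most $k$ further steps follow, all within $\cP\setminus\Gamma$. Discarding the time spent before $x$, we get
\begin{equation}\label{eq:lastexit}
M_{k+1}(0,\cP)\le\sum_{x\in\Gamma}e^{\alpha\|x\|}\Bigl(1+\sum_{y\in\cP\setminus\Gamma}w(x,y)\,M_k(y,\cP\setminus\Gamma)\Bigr).
\end{equation}
Condition on the positions of the frogs in $\Gamma$. Then $\cP\setminus\Gamma$ is a unit intensity Poisson process on the set of points at distance more than $\rho$ from $\Gamma$ (Lemma \ref{lem:cluster}), and all the paths are still independent Brownian motions. For fixed $y$, the factor $w(x,y)$ depends only on $B^x$, while $M_k(y,\cP\setminus\Gamma)$ does not involve $B^x$. The latter has conditional mean at most $m_k$, by monotonicity in $\eta$ and translation invariance. Since $\rho\ge r$, the Mecke formula \eqref{eq:mecke} bounds the conditional mean of the inner sum in \eqref{eq:lastexit} by $\kappa m_k$. Therefore
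\[
m_{k+1}\le\chi(1+\kappa m_k)\le\chi+m_k/2,
\]
and $m_k\le2\chi$ for all $k$ by induction.

By monotone convergence, $M=\sup_kM_k(0,\cP)$ is almost surely finite. As $t(0,y)\le\tau(0,y)$, we have $\alpha\|z\|-\theta S(z)\le\log M$ for every $z\in\cP$. Take $R_1=\theta/\alpha$.
\end{proof}

\section{Passage time between nearby frogs}\label{sec:relay}

Here is the count behind the relay. Pack a cube of side about $L$ with about $(L/n)^d$ disjoint balls of radius $n$. A path that crosses one of the balls wakes at least of order $n$ frogs there, and one of these is very likely to cross the next ball. A tour of the whole cube thus wakes at least of order $n(L/n)^d$ frogs. Each of them hits a given pad with probability at least $cL^{1-d}$. So we expect at least $cL/n^{d-1}$ hits, which is large when $L=n^{d+1}$.

We need two elementary estimates.

\begin{lemma}\label{lem:bm}
\textup{(a)} Let $0<a\le R$ and $\|x-y\|\le R$. A Brownian motion started at $x$ hits $\B(y,a)$ by time $R^2$ with probability at least $c(a/R)^{d-1}$.

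\textup{(b)} For each integer $n\ge1$, a Brownian motion started at $x$ stays in $\B(x,n)$ up to time $n^3$ with probability at most $e^{-cn}$.
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian vector in $\R^d$.

(a) With probability at least $\P[\|Z\|\ge1]$, the path hits the sphere with center $x$ through $y$ by time $R^2$. This sphere is covered by at most $C(R/a)^{d-1}$ balls of radius $a$ with centers on the sphere. By symmetry, each of them is as likely to be hit by time $R^2$ as $\B(y,a)$.

(b) Each of $n$ independent increments over time $n^2$ must have length at most $2n$. This has probability $\P[\|Z\|\le2]^n$.
\end{proof}

\begin{lemma}\label{lem:relay}
Let $b=(d+2)^2$ and let $n$ be a sufficiently large integer. Add frogs to $\cP$ at two fixed points $x,y$ with $\|x-y\|\le2n$. Then $\P[T(x,y)>n^b]\le e^{-cn}$.
\end{lemma}

\begin{proof}
The grid $x+3n\{0,1,\dots,n^d-1\}^d$ has $N=n^{d^2}$ points. Sweeping back and forth through its rows, list them as $z_1=x,z_2,\dots,z_N$ with $\|z_{i+1}-z_i\|=3n$. The balls $D_i=\B(z_i,n)$ are disjoint, and they all lie in $\B(y,R)$, where $R=3d\,n^{d+1}$.

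Say that a path \emph{crosses} $D_i$ if it meets both spheres of radii $n/2$ and $n$ about $z_i$. It then meets the spheres of radii $n/2,\ n/2+3r,\ n/2+6r,\dots$ in between. So its $r$-neighborhood contains at least $cn$ disjoint balls of radius $r$ inside $D_i$.

We define the legs $\omega_1,\omega_2,\dots$ of the relay inductively. The first leg $\omega_1$ is $B^x$ run for time $n^3$. Let $A_i$ be the event that $\omega_i$ is defined and crosses $D_i$. On $A_i$, let $W_i$ be the set of points of $D_i$ within distance $r$ of $\omega_i$. Then $|W_i|\ge cn$, and $\omega_i$ touches the pad of every frog in $W_i$. Call a frog of $\cP\cap W_i$
\begin{itemize}
\item a \emph{runner} if $i<N$ and its path hits $\B(z_{i+1},n/2)$ by time $(4n)^2$;
\item a \emph{finisher} if its path hits $\B(y,r)$ by time $R^2$.
\end{itemize}
If $W_i$ contains a runner, choose the lexicographically first one and let $\omega_{i+1}$ be its path run for time $(4n)^2$. This path starts outside $D_{i+1}$, so it crosses $D_{i+1}$. If $A_i$ fails or $W_i$ contains no runner, the relay stops.

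Let $\cF_i$ be generated by $B^x$ and by the frogs of $\cP$ in $D_1\cup\dots\cup D_{i-1}$, together with their paths. Both $A_i$ and $W_i$ are determined by $\cF_i$, and the frogs of $\cP$ in $D_i$ are independent of $\cF_i$. Thus, on $A_i$ and given $\cF_i$, the number of runners and the number of finishers in $W_i$ are each Poisson distributed. By Lemma \ref{lem:bm}(a), their means are at least $cn$ (for $i<N$) and $cnR^{1-d}$ respectively. We do not need these two numbers to be independent.

The first mean, together with Lemma \ref{lem:bm}(b) for the first leg, gives
\[
\P[A_N^c]\le Ne^{-cn}.
\]
To use the second, let $E_i$ be the event that $A_i$ occurs and none of $W_1,\dots,W_i$ contains a finisher, with $E_0$ the whole space. Since $E_{i-1}\cap A_i\in\cF_i$, we have $\P[E_i]\le\exp(-cnR^{1-d})\,\P[E_{i-1}]$. Hence
\[
\P[E_N]\le\exp(-cNnR^{1-d})\le e^{-cn^2}.
\]
Outside $A_N^c\cup E_N$, some $W_i$ contains a finisher. Consider the chain that goes from $x$ through the runners chosen in $W_1,\dots,W_{i-1}$ to this finisher, and then to $y$. Its duration is at most $n^3+(4n)^2N+R^2\le n^b$. Since $N$ is a fixed power of $n$, the lemma follows.
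\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
If $\cP$ meets $\B(0,n-2)$, then $u^*\in\B(0,n)$ for every $u\in\B(0,1)$. In that case $H(0)>n^b$ forces $T(x,y)>n^b$ for two distinct frogs $x,y\in\cP\cap\B(0,n)$. By the Mecke formula \eqref{eq:mecke} and Lemma \ref{lem:relay}, for large $n$,
\[
\P[H(0)>n^b]\le e^{-|\B(0,n-2)|}+|\B(0,n)|^2e^{-cn}.
\]
This decays faster than every power of $n$.
\end{proof}

\appendix
\section{Removing a cluster from a Poisson point process}

For a finite set $A$, write $V(A)=\bigcup_{x\in A}\B(x,\rho)$. Let $\Gamma$ be as in Section \ref{sec:ball}. It is almost surely finite when $r<r_d$. The following standard fact concerns positions only.

\begin{lemma}\label{lem:cluster}
Let $r<r_d$. Given $\Gamma$, the set $\cP\setminus\Gamma$ is a unit intensity Poisson process on $\R^d\setminus V(\Gamma)$.
\end{lemma}

\begin{proof}
A set $A=\{0,x_1,\dots,x_k\}$ with $x_1,\dots,x_k\in\cP$ equals $\Gamma$ exactly when it is connected by links and $\cP\setminus A$ misses $V(A)$. By \eqref{eq:mecke} and the independence of $\cP$ on disjoint sets, for measurable $f\ge0$,
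\[
\E f(\Gamma,\cP\setminus\Gamma)=\sum_{k\ge0}\frac1{k!}\int\mathbf 1\{A\text{ is connected}\}\,e^{-|V(A)|}\,\E f(A,\cP\setminus V(A))\,dx_1\cdots dx_k.
\]
Taking $f$ to depend only on its first argument identifies the law of $\Gamma$. The formula for general $f$ then says that, given $\Gamma=A$, the remaining points are distributed as $\cP\setminus V(A)$.
\end{proof}

\end{document}
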